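# A one-pigeonhole proof of the Lawler–Moore speedups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bringmann, Hermelin, Koana and Shabtay accelerated the Lawler–Moore dynamic programs for three scheduling problems on identical machines. Their main step shows that, in some optimal schedule, every prefix of the job list loads the machines equally up to $4p_{\max}^2$. We give a short, self-contained proof of their main theorem. It takes the optimal schedule with lexicographically smallest completion times and applies the pigeonhole principle once, to find two time windows whose contents can be exchanged. The argument covers all three objectives together. It also improves $4p_{\max}^2$ to $p_{\max}^2$, which is tight up to an additive $p_{\max}$.

## 1. Introduction

Jobs $1,\dots,n$ are to be scheduled without preemption on a constant number $m$ of identical machines. Job $j$ has a positive integer processing time $p_j$, a positive integer weight $w_j$ and an integer due date $d_j$. Put $P=\sum_j p_j$, $p_{\max}=\max_j p_j$ and $w_{\max}=\max_j w_j$. Writing $C_j$ for the completion time of job $j$, we minimize one of the following:

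- the total weighted completion time $\sum w_jC_j$;
- the maximum lateness $L_{\max}=\max_j(C_j-d_j)$;
- the weighted number of tardy jobs $\sum w_jU_j$, which is the total weight of the jobs with $C_j>d_j$.

As in [1], the jobs are given in *priority order*. This means $w_1/p_1\ge\dots\ge w_n/p_n$ for the first objective, and $d_1\le\dots\le d_n$ for the other two. Unsorted input costs an additional $O(n\log n)$ time. Arithmetic operations take unit time.

We prove the main theorem of Bringmann, Hermelin, Koana and Shabtay [1, Theorem 4].

**Theorem 1.** *For every fixed $m$:*

1. *$Pm\|\sum w_jC_j$ can be solved in time $O(\min\{p_{\max},w_{\max}\}^{2m-2}\,n)$.*
2. *$Pm\|L_{\max}$ can be solved in time $O(p_{\max}^{2m-2}\,n)$.*
3. *$Pm\|\sum w_jU_j$ can be solved in time $O(p_{\max}^{2m-2}\,P\,n)\le O(p_{\max}^{2m-1}\,n^2)$.*

### Previous work

The dynamic programs of Lawler and Moore [6] take time $O(P^{m-1}n)$ for the first two problems and $O(P^mn)$ for the third. Klein, Polak and Rohwedder [5] solved the case $w_j=p_j$ of the third problem in time $n\,p_{\max}^{O(m)}$. By exchanging sets of jobs of equal total length, they showed that some optimal schedule has all its prefix loads balanced up to $O(p_{\max}^2)$.

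Bringmann et al. [1] extended this balance property to the three objectives above, with the bound $4p_{\max}^2$, and deduced Theorem 1. To my knowledge, theirs is the only previous proof. Jansen, Schumacher and Wambsganz [4] later obtained the incomparable bound $\widetilde O(n+d_{\max}^{m+1})$ for the third problem, where $d_{\max}=\max_j d_j$.

### What is new

The new contribution is the proof of the balance property, together with the sharper bound $p_{\max}^2$. The proof in [1] uses:

- a lemma on equal-sum submultisets;
- a lemma that levels the final machine loads;
- an extremal choice of the first unbalanced prefix and of its imbalance;
- a six-case analysis showing that a swap keeps all earlier prefixes balanced;
- an analysis of the swap for each objective, which for $\sum w_jC_j$ relies on a sum-of-squares identity.

Two changes replace these steps.

**We exchange time windows rather than scattered sets of jobs.** One group of jobs moves earlier by some amount $r$, another moves later by the same $r$, and nothing else moves. The effect on each objective is then a one-line inequality.

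**We measure progress by completion times rather than by imbalance.** Every exchange lowers the vector of completion times lexicographically. So we never need to examine another prefix, a third machine or the final loads.

The idea of balancing by equal-length exchanges and then pruning the dynamic program comes from [5] and [1]. Our pigeonhole step adapts the classical argument on offsets between two sequences of partial sums, familiar from Problem A4 of the 1993 Putnam Competition. The interchange of adjacent jobs is due to Smith [7] and Jackson [3]. As in [1], the dependence on $w_{\max}$ comes from a duality of Hall and Chudak recorded in [2]. Everything we use is proved below.

## 2. A balanced optimal schedule

Write $p=p_{\max}$. For a set $A$ of jobs, let $p_A$ and $w_A$ be its total processing time and total weight.

Removing idle time worsens none of the objectives, so we may restrict attention to schedules with nonnegative integer start times. We do allow idle time, because this avoids a case distinction.

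For the first two problems, a *solution* is a schedule of all the jobs. For $\sum w_jU_j$ we use the usual reformulation: a *solution* schedules a subset of the jobs, all on time, and its cost is the weight of the remaining, *rejected*, jobs. This is equivalent to the original problem. Rejecting the tardy jobs of a schedule gives a solution of the same cost, and appending the rejected jobs to a solution gives a schedule of no larger cost.

Let $S$ be the set of jobs scheduled by some optimal solution.

> Among the optimal solutions that schedule exactly $S$, let $\sigma$ be one whose vector $(C_j)_{j\in S}$, listed by increasing $j$, is lexicographically smallest.

Such a $\sigma$ exists because completion times are positive integers: minimize the first entry, then the second, and so on.

A *trade* turns $\sigma$ into another schedule of $S$, with completion times $C'_j$, such that the following hold for some numbers $\alpha,\beta>0$ and sets $A,B\subseteq S$. The set $A$ must be nonempty, but $B$ may be empty.

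- **(T1)** Each job of $A$ finishes $\alpha$ earlier, each job of $B$ finishes $\beta$ later, and all other completion times are unchanged.
- **(T2)** $a<b$ for all $a\in A$ and $b\in B$.
- **(T3)** $\beta p_B\le\alpha p_A$.
- **(T4)** $C'_b\le\max_{a\in A}C_a$ for all $b\in B$.

**Lemma 2.** *The schedule $\sigma$ admits no trade.*

*Proof.* By (T1) and (T2), the first entry of $(C_j)_{j\in S}$ changed by a trade belongs to a job of $A$, and it decreases. To contradict the choice of $\sigma$, it therefore suffices to show that the new schedule is an optimal solution.

For $\sum w_jC_j$, let $e=\min_{a\in A}w_a/p_a$. Then $w_A\ge e\,p_A$, and (T2) gives $w_B\le e\,p_B$. By (T1) and (T3), the cost changes by
$$\beta w_B-\alpha w_A\;\le\;e\,(\beta p_B-\alpha p_A)\;\le\;0 .$$

For the other two objectives, let $a$ be a job of $A$ with the largest $C_a$. Only jobs $b\in B$ are delayed, and (T2) and (T4) give
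$$C'_b-d_b\;\le\;C_a-d_a .$$
So the maximum lateness over $S$ does not increase. This settles $L_{\max}$. For $\sum w_jU_j$, it shows that all jobs of $S$ remain on time, and the cost depends only on $S$. ∎

Call a schedule *ordered* if every machine runs its jobs in increasing order of index, from time $0$ and without idle time. Let $\ell_i(j)$ be the total processing time of the jobs on machine $i$ with index at most $j$.

**Theorem 3.** *The schedule $\sigma$ is ordered, and $\ell_h(j)-\ell_i(j)\le p^2$ for all machines $h,i$ and all $j$.*

*Proof.* **Order.** If a machine is idle just before a job $a$, then starting $a$ one unit earlier is a trade with $A=\{a\}$, $B=\emptyset$ and $\alpha=\beta=1$. If a job $b$ runs immediately before a job $a<b$, then interchanging them is a trade with $A=\{a\}$, $B=\{b\}$, $\alpha=p_b$ and $\beta=p_a$. By Lemma 2 neither happens, so $\sigma$ is ordered.

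**Balance.** Let $s=\ell_i(j)$ and $t=\ell_h(j)$, and suppose that $t-s>p^2$. Since $\sigma$ is ordered, machine $h$ fills $[0,t]$ with jobs of index at most $j$, and after time $s$ machine $i$ runs only jobs of index greater than $j$.

Call an integer time a *cut* if it is not strictly inside a job on machine $i$. The time $s$ is a cut, and each cut is followed by another within $p$ time units. For an integer $x>s$, let $x-r(x)$ be the last cut strictly before $x$. Then
$$r(x)\in\{1,\dots,p\}\qquad\text{and}\qquad x-r(x)\ge s .$$

The jobs that finish on machine $h$ during $(s,t]$ cover this interval. Its length exceeds $p^2$, so there are more than $p$ of them. By the pigeonhole principle, two of their completion times $x<y$ satisfy $r(x)=r(y)=:r$.

Let $A$ be the set of jobs that machine $h$ runs in $[x,y]$, and let $B$ be the set of jobs that machine $i$ runs in $[x-r,y-r]$.

```
                   x             y
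machine h   .......[----- A -----]....
machine i   ...[----- B -----]........
              x-r           y-r
```

The two windows have equal length, and on neither machine does a job straddle an end of the window. We can therefore exchange their contents. This is a trade with $\alpha=\beta=r$:

- (T1) holds because $A$ moves $r$ earlier, $B$ moves $r$ later, and nothing else moves.
- (T2) holds because $y\le t$ and $x-r\ge s$, so $a\le j<b$ for all $a\in A$ and $b\in B$.
- (T3) holds because $p_B\le y-x=p_A$. Also, $A\ne\emptyset$ because $x<y$.
- (T4) holds because the jobs of $B$ now finish by time $y=\max_{a\in A}C_a$.

This contradicts Lemma 2. ∎

## 3. Proof of Theorem 1

We run the Lawler–Moore dynamic program on balanced load vectors only.

**States.** For $0\le j\le n$, let $Z_j$ be the set of vectors $z\in\{0,\dots,P\}^m$ with $|z_i-z_m|\le p^2$ for all $i$. For the first two problems, where no job is rejected, we also require $z_1+\dots+z_m=p_1+\dots+p_j$. By Theorem 3, the load vector $\ell(j)=(\ell_1(j),\dots,\ell_m(j))$ of $\sigma$ lies in $Z_j$ for every $j$.

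**Recurrences.** Set $T_0(0)=0$, except that $T_0(0)=-\infty$ for $L_{\max}$. Set $T_0(z)=\infty$ for $z\ne0$, and $T_j(z)=\infty$ for $z\notin Z_j$. Let $u_i$ be the $i$-th unit vector. For $j\ge1$ and $z\in Z_j$, compute

$$
\begin{aligned}
\textstyle\sum w_jC_j:\quad & T_j(z)=\min_i\,\bigl(T_{j-1}(z-p_ju_i)+w_jz_i\bigr),\\
L_{\max}:\quad & T_j(z)=\min_i\,\max\bigl\{T_{j-1}(z-p_ju_i),\ z_i-d_j\bigr\},\\
\textstyle\sum w_jU_j:\quad & T_j(z)=\min\Bigl\{T_{j-1}(z)+w_j,\ \min_{i:\,z_i\le d_j}T_{j-1}(z-p_ju_i)\Bigr\},
\end{aligned}
$$

where an empty minimum is $\infty$.

**Correctness.** Consider an ordered solution for jobs $1,\dots,j$ with $\ell(j)=z$. Either job $j$ is last on some machine $i$ and finishes at time $z_i$, or, in the third problem only, it is rejected. The recurrences list exactly these choices. By induction, $T_j(z)$ is the least cost of an ordered solution for jobs $1,\dots,j$ with $\ell(j)=z$ and $\ell(k)\in Z_k$ for all $k\le j$.

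For $j=n$, these solutions include the optimal solution $\sigma$. Hence $\min_zT_n(z)$ is the optimum, and backtracking yields an optimal ordered solution.

**Running time.** Store $T_j$ in an array indexed by the differences $z_i-z_m\in\{-p^2,\dots,p^2\}$ for $i<m$.

In the first two problems, these differences and the prescribed coordinate sum determine $z$, so $(2p^2+1)^{m-1}$ cells suffice. In the third problem we also index by $z_m$, which multiplies the number of cells by $P+1$. Cells that correspond to no vector of $Z_j$ are skipped.

For fixed $m$, each cell takes $O(1)$ time. The total is $O(p^{2m-2}n)$ for the first two problems and $O(p^{2m-2}Pn)$ for the third. Since $P\le pn$, this proves parts 2 and 3, and the bound in terms of $p_{\max}$ in part 1.

**The bound in terms of $w_{\max}$.** In a schedule without idle time,
$$\sum_j w_jC_j=\sum_{(a,b)}p_aw_b ,$$
where $(a,b)$ ranges over the pairs of jobs on a common machine such that $a=b$ or $a$ runs before $b$. This sum is unchanged if we interchange $p_j$ and $w_j$ for every job and reverse the sequence on every machine. Reversal therefore turns an optimal ordered schedule of the interchanged instance into an optimal schedule of the original one.

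The interchanged instance has maximum processing time $w_{\max}$. Its ratios are the reciprocals of the original ratios, so reversing the job list puts it in priority order in $O(n)$ time. Solving whichever instance has the smaller maximum processing time proves part 1. ∎

## 4. The balance bound is nearly tight

This section is not needed for Theorem 1. It shows that the bound $p^2$ in Theorem 3 cannot be lowered below $p^2-p$ for any of the three objectives, whichever optimal ordered solution is chosen.

Let $m=2$, $p\ge2$ and $D=p(p-1)$. Take $p-1$ long jobs of length $p$, followed by $p$ short jobs of length $p-1$. Set $w_j=p_j$ and $d_j=D$ for all $j$. This list is in priority order for every objective.

The total length is $2D$, and separating the long jobs from the short jobs gives both machines load $D$. It follows that every optimal ordered solution gives both machines load $D$. For the due-date objectives, this is necessary to reach cost $0$. For $\sum w_jC_j$, it holds because the cost equals $\tfrac12\bigl(\ell_1(n)^2+\ell_2(n)^2+\sum_jp_j^2\bigr)$.

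If a machine with load $D$ has $k$ short jobs, then $p$ divides $k(p-1)$, so $k\in\{0,p\}$. Thus one machine has all the short jobs and the other has all the long jobs. At $j=p-1$, their prefix loads differ by $p^2-p$.
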